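\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ot}{\otimes}
\newcommand{\vphi}{\varphi}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\dpr}{^{\prime\prime}}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}

\begin{document}

\begin{center}
{\LARGE\bf A fixed point proof of the normalizer theorem\vspace{0.5ex}\\ for amalgamated free products}
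\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{abstract}\noindent
A theorem of Ioana and Vaes locates the normalizer of a relatively amenable subalgebra $A$ of a tracial amalgamated free product $M_1 *_B M_2$. Their proof goes through the Popa--Vaes theorem on crossed products by free groups. We give a short direct proof of the full statement, without that theorem, weak amenability or malleable deformations. We show that if $A$ does not embed into $B$, then the $A$-hypertraces on a boundary algebra form a weakly compact set. The Ryll-Nardzewski theorem then provides a hypertrace for the normalizer.
\end{abstract}

\section{Introduction and main result}

Uniqueness theorems for Cartan subalgebras are usually obtained by showing that an amenable subalgebra with a large normalizer must be located in a prescribed position. Ozawa and Popa proved such a result for the free group factors in \cite{OP07}, and Popa and Vaes proved one for arbitrary tracial crossed products $N \rtimes \F_n$ in \cite{PV11}. Both arguments rely on the weak amenability of the free groups.

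For amalgamated free products, the corresponding theorem is due to Ioana \cite[Theorem 1.6]{Io12}, under a spectral gap hypothesis on the normalizer, and to Vaes \cite[Theorem A]{Va13} in general. The aim of this article is to prove it by elementary means. We write $A \prec_M B$ for Popa's intertwining relation and $\cN_{pMp}(A)$ for the group of unitaries $u \in pMp$ with $uAu^* = A$. Intertwining and relative amenability are recalled in Section \ref{sec.prelim}.

\begin{theoremletter}[Ioana, Vaes]\label{thm.A}
Let $M = M_1 *_B M_2$ be a tracial amalgamated free product, taken with respect to the trace preserving conditional expectations onto $B$. Let $p \in M$ be a nonzero projection. Suppose that the von Neumann subalgebra $A \subset pMp$ is amenable relative to $M_1$ or to $M_2$ inside $M$, and put $P = \cN_{pMp}(A)\dpr$. Then one or more of the following hold.
\begin{itemize}
\item $A \prec_M B$.
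\item $P \prec_M M_1$ or $P \prec_M M_2$.
\item $P$ is amenable relative to $B$ inside $M$.
\end{itemize}
\end{theoremletter}

We refer to \cite{Va13} for the consequences of Theorem \ref{thm.A} for Cartan subalgebras, strong solidity and HNN extensions.

The proof in \cite{Io12,Va13} has three layers. The malleable deformation of \cite{IPP05} gives a family of embeddings of $M$ into a crossed product $N \rtimes \F_2$. The main theorem of \cite{PV11} is applied to each embedding. The conclusions are then brought back to $M$ by means of a random walk estimate, two spectral gap arguments and the main technical theorem of \cite{IPP05}. None of these ingredients is used below. Apart from textbook material on von Neumann algebras, we only need Popa's intertwining criterion and the Ryll-Nardzewski fixed point theorem.

We work with a C$^*$-algebra $\cT$ generated by $M_1$, $M_2$ and two projections, which play the role of the two halves of the Bass--Serre tree. The amenability hypothesis gives an $A$-central functional $\vphi$ on a von Neumann algebra completion of $\cT$. The proof then has two steps.

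\begin{enumerate}
\item If $A \not\prec_M B$, then $\vphi$ can be chosen $P$-central (Theorem \ref{thm.key}). For self-adjoint $T$, the numbers $\vphi(a^* T a T)$, $a \in \cU(A)$, are on average at least $\vphi(T)^2$. A Cotlar type identity bounds them from above by a quantity that does not involve $\vphi$. So the possible choices of $\vphi$ form a weakly compact convex set, in which the normalizer has a fixed point.

\item A $P$-central functional yields one of the last two conclusions (Theorem \ref{thm.amen}). Its part at the vertices of the tree gives $P \prec_M M_i$. If that part vanishes, averaging along geodesic rays shows that $P$ is amenable relative to $B$.
\end{enumerate}

The weak compactness argument in the first step is, to our knowledge, new. It concerns the weak topology of a Banach space and should not be confused with the weakly compact actions of \cite{OP07}. Several other ideas come from earlier work. The overall plan is modeled on Adams' boundary argument for amenable equivalence relations \cite{Ad90,Ad94}. The expectation that there are few central functionals was also suggested by the duplicity phenomenon for representations of free groups \cite{HKS22}. Central states were used to study amenable subalgebras by Boutonnet and Carderi \cite{BC14} and, in amalgamated free products, by Boutonnet and Houdayer \cite{BH16}. The algebra $\cT$ is a variant of Hasegawa's Bass--Serre algebra \cite{Ha16}. Lemma \ref{lem.cotlar} is an operator form of the free Cotlar identity of Mei and Ricard \cite{MR16}, and the asymptotic commutation \eqref{eq.commute} is in the spirit of \cite{Oz10}. The second step adapts the usual proof of boundary amenability for trees (see \cite[Chapter 5]{BO08}), with geometric weights as in \cite{PS86}. We prove all that we need of these constructions.

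\section{Preliminaries}\label{sec.prelim}

Let $(M,\tau)$ be a von Neumann algebra with a faithful normal tracial state, and let $Q \subset M$ be a von Neumann subalgebra. We regard $M$ as a subspace of $L^2(M)$. Inner products are linear in the first variable. We denote by $E_Q$ the trace preserving conditional expectation and by $e_Q$ the projection onto $L^2(Q)$. The basic construction $\langle M,e_Q\rangle$ is the commutant of the right action of $Q$ on $L^2(M)$. Fix a nonzero projection $p \in M$ and a von Neumann subalgebra $A \subset pMp$.

We call a norm bounded net $(x_k)$ in $M$ \emph{$Q$-mixing} if $\|E_Q(y x_k z)\|_2 \to 0$ for all $y,z \in M$. The nets $(x_k^*)$ and $(y x_k z)$ are then $Q$-mixing as well. Popa's criterion \cite[Theorem 2.1 and Corollary 2.3]{Po03} says that $A \not\prec_M Q$ if and only if $\cU(A)$ contains a $Q$-mixing net.

\begin{definition}
Let $\cM$ be a von Neumann algebra with a normal unital $*$-homomorphism $M \to \cM$, which we omit from the notation. An \emph{$A$-hypertrace} on $\cM$ is a positive functional $\vphi$ such that
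$$\vphi(x) = \tau(px) \quad\text{and}\quad \vphi(aT) = \vphi(Ta) \quad\text{for all}\;\; x \in M , \; a \in A , \; T \in \cM \; .$$
\end{definition}

Such a functional has norm at most $1$ and vanishes on $1-p$. Hence $\vphi(T) = \vphi(pT) = \vphi(Tp)$, and $\vphi(a^* T a) = \vphi(T)$ for $a \in \cU(A)$. In this terminology, $A$ is \emph{amenable relative to $Q$ inside $M$} in the sense of \cite[Definition 2.2]{OP07} precisely when $\langle M,e_Q\rangle$ has an $A$-hypertrace, not necessarily normal.

We use the following form of the fixed point theorem.

\begin{theorem}[Ryll-Nardzewski \cite{RN67}]\label{thm.RN}
If a group of linear isometries of a Banach space preserves a nonempty, convex, weakly compact set, then it fixes a point of this set.
\end{theorem}

\section{Key technical theorem}\label{sec.key}

From now on, $M = M_1 *_B M_2$ and $p \in M$ are as in Theorem \ref{thm.A}.

\subsection{The boundary algebra of an amalgamated free product}

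For $i \in \{1,2\}$, put $\bi = 3-i$ and $M_i^\circ = \{x \in M_i \mid E_B(x) = 0\}$. A \emph{reduced word} is a product $w_1 \cdots w_n$, $n \geq 1$, whose letters lie alternately in $M_1^\circ$ and $M_2^\circ$. It has \emph{type} $(i,j)$ if $w_1 \in M_i^\circ$ and $w_n \in M_j^\circ$. Together with $B$, the reduced words span a weakly dense $*$-subalgebra $M_0 \subset M$.

Let $L_i$ be the projection of $L^2(M)$ onto the closed span of the reduced words beginning in $M_i^\circ$. Thus $e_B + L_1 + L_2 = 1$. The projection $L_i$ commutes with the left action of $B$ and with the right action of $M_\bi$. Every $x \in M_i^\circ$ maps the range of $1-L_i$ into the range of $L_i$. We put
$$e_1 = 1-L_2 \quad\text{and}\quad e_2 = L_2 \; .$$
These projections belong to $\langle M,e_{M_1}\rangle$, commute with $B$ and satisfy the ping-pong relations
\begin{alignat}{2}
e_\bi \, x \, e_\bi &= E_B(x) \, e_\bi &\quad&\text{for all}\;\; x \in M_i \; , \label{eq.pp1}\\
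w \, e_\bj &= e_i \, w \, e_\bj &&\text{for all reduced words $w$ of type $(i,j)$.} \label{eq.pp2}
\end{alignat}

To distinguish it from a product of operators, we write $T[v]$ for the image of $v \in L^2(M)$ under $T \in B(L^2(M))$. We define $T\op$ by $T\op[v] = T^*[v^*]^*$. The operators $e_i$ and $e_i\op$ map $M_0 \subset L^2(M)$ into itself.

\begin{lemma}\label{lem.cotlar}
Let $e,f \in \{e_1,e_2\}$. For every $x \in M_0$, we have the operator identity
\begin{equation}\label{eq.cotlar}
e x f = e[x] \cdot f + e \cdot f\op[x] - (e f\op)[x] \pm E_B(x) \, e_2 \; ,
\end{equation}
where the sign is $+$ if $e = f$ and $-$ otherwise.
\end{lemma}

\begin{proof}
We may assume that $x$ is a reduced word or that $x \in B$. Then $e[x] = \alpha x$ and $f\op[x] = \beta x$ with $\alpha,\beta \in \{0,1\}$, and \eqref{eq.cotlar} reads $(e-\alpha) x (f - \beta) = \pm E_B(x) e_2$. If $x$ is reduced of type $(i,j)$, then $e - \alpha = \pm e_\bi$ and $f - \beta = \pm e_\bj$, so that both sides vanish by \eqref{eq.pp2}. If $x \in B$, then $e - \alpha$ equals $-e_2$ for $e = e_1$ and $e_2$ for $e = e_2$, and likewise for $f - \beta$.
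\end{proof}

By Lemma \ref{lem.cotlar}, the space
$$\cT_0 = \operatorname{span} \{ x e y \mid x,y \in M_0 , \; e \in \{e_1,e_2\} \}$$
is a $*$-algebra. It contains $M_0$. We denote its norm closure by $\cT \subset \langle M,e_{M_1}\rangle$. A unital representation of $\cT$ on a Hilbert space $H$ is called \emph{normal} if its restriction to $M_0$ extends to a normal representation of $M$. We omit representations from the notation.

In any representation, call $\zeta \in H$ \emph{bounded} if there is a constant $C$ with $\|x \zeta\| \leq C \|x\|_2$ for all $x \in M_0$. We then define $v\zeta$ for all $v \in L^2(M)$ by continuity. For a normal representation, this extends the action of $M$, and $y \zeta$ is bounded with constant $C\|y\|$ for every $y \in M$. If $\zeta,\zeta'$ are bounded and $x \in M_0$, then \eqref{eq.cotlar} gives
\begin{equation}\label{eq.form}
\begin{split}
\langle x f \zeta , e \zeta' \rangle = {}& \langle f\zeta , e[x]^* \zeta' \rangle + \langle f\op[x] \, \zeta , e \zeta' \rangle \\
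& - \langle (e f\op)[x] \, \zeta , \zeta' \rangle \pm \langle e_2 \zeta , E_B(x)^* \zeta' \rangle \; .
\end{split}
\end{equation}
The right hand side is $\|\cdot\|_2$-continuous in $x$. So in a normal representation, \eqref{eq.form} holds for all $x \in M$.

\begin{lemma}\label{lem.normal}
A representation of $\cT$ with a bounded cyclic vector $\xi$ is normal.
\end{lemma}

\begin{proof}
The vectors $y e z \xi$, with $y,z \in M_0$ and $e \in \{e_1,e_2\}$, are total, and $z\xi$ is bounded. By \eqref{eq.form}, the matrix coefficients of $M_0$ between these vectors are $\|\cdot\|_2$-continuous, so they extend to normal functionals on $M$. By Kaplansky's density theorem, the representation of $M_0$ thus extends to a normal linear contraction $M \to B(H)$. This map is a $*$-homomorphism because multiplication is separately weakly continuous.
\end{proof}

\subsection{The Cotlar identity along a mixing net}

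We next show that along a $B$-mixing net, \eqref{eq.form} holds asymptotically for arbitrary elements of $\cT_0$ in place of $e$ and $f$. The symbol $\approx$ means that the difference tends to zero along the net, in $\|\cdot\|_2$ for elements of $L^2(M)$.

If $(x_k)$ is $B$-mixing, $z \in M_0$ and $e \in \{e_1,e_2\}$, then
\begin{equation}\label{eq.commute}
e[x_k z] \approx e[x_k] \, z \quad\text{and}\quad e\op[z x_k] \approx z \, e\op[x_k] \; .
\end{equation}
Indeed, the second formula follows from the first by taking adjoints. Since $(x_k z)$ is again $B$-mixing, it suffices to check the first for $z \in M_1 \cup M_2$, and we may take $e = e_2$. For $z \in M_1$, it is an equality. For $z \in M_2$, we write $e_2 = 1 - L_1 - e_B$ and find that the difference is $E_B(x_k) z - E_B(x_k z)$.

\begin{lemma}\label{lem.asymp}
Take a normal representation of $\cT$ on $H$ and a vector $\xi \in H$ with $\langle x \xi,\xi\rangle = \tau(px)$ for all $x \in M$. Let $S,T \in \cT_0$. When $a$ runs through a $B$-mixing net in $\cU(pMp)$, we have
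\begin{equation}\label{eq.asymp}
\langle S a T \xi , a \xi \rangle \approx \langle T \xi , S[a]^* a \xi \rangle + \langle T\op[a] \, \xi , S^* a \xi \rangle - \langle T\op[a] , S^*[a] \rangle \; .
\end{equation}
In particular, if $T = T^*$, then
\begin{equation}\label{eq.bound}
|\langle T a T \xi , a \xi \rangle| \leq 3 \, \|T\| \, \bigl( \|T[a]\|_2^2 + \|T[a^*]\|_2^2 \bigr)^{1/2} + o(1) \; .
\end{equation}
\end{lemma}

\begin{proof}
For $v \in L^2(M)$ and $y \in M$, we have $\|v y \xi\| \leq \|y\| \, \|v\|_2$. Since $a = ap$, we also have $\langle v \xi , a \xi \rangle = \langle v,a\rangle$.

Both sides of \eqref{eq.asymp} are bilinear in $(S,T)$. So we may assume that $S = c e y$ and $T = z f d$, with $c,y,z,d \in M_0$ and $e,f \in \{e_1,e_2\}$. Then
$$S[a] = c \, e[ya] \; , \qquad S^*[a] = y^* \, e[c^* a] \; , \qquad T\op[a] = f\op[az] \, d \; .$$
The left hand side of \eqref{eq.asymp} equals the left hand side of \eqref{eq.form} for $x = yaz$, $\zeta = d\xi$ and $\zeta' = c^* a \xi$. The last term of \eqref{eq.form} tends to zero because $\|E_B(yaz)\|_2 \to 0$. By \eqref{eq.commute}, the other three terms satisfy
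\begin{align*}
\langle f \zeta , e[x]^* \zeta' \rangle &\approx \langle f d \xi , z^* \, e[ya]^* \, c^* a \xi \rangle = \langle T\xi , S[a]^* a \xi \rangle \; ,\\
\langle f\op[x] \, \zeta , e \zeta' \rangle &\approx \langle y \, f\op[az] \, d \xi , e c^* a \xi \rangle = \langle T\op[a] \, \xi , S^* a \xi \rangle \; ,\\
\langle (e f\op)[x] \, \zeta , \zeta' \rangle &= \langle f\op[x] , e[c^* a d^*] \rangle \approx \langle y \, f\op[az] , e[c^* a] \, d^* \rangle = \langle T\op[a] , S^*[a] \rangle \; .
\end{align*}
This proves \eqref{eq.asymp}. When $S = T = T^*$, each of the three terms on its right hand side is at most $\|T\| \, \|T[a]\|_2$ or $\|T\| \, \|T[a^*]\|_2$ in absolute value. So \eqref{eq.bound} follows.
\end{proof}

\subsection{A hypertrace for the normalizer}

\begin{theorem}\label{thm.key}
Let $\cM$ be the von Neumann algebra generated by a normal representation of $\cT$. Let $A \subset pMp$ be a von Neumann subalgebra with $A \not\prec_M B$. Then the set $\cC$ of normal $A$-hypertraces on $\cM$ is weakly compact in $\cM_*$. If $\cC$ is nonempty, it contains an $\cN_{pMp}(A)\dpr$-hypertrace.
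\end{theorem}

\begin{proof}
Choose a $B$-mixing net $(a_k)$ in $\cU(A)$. All limits over $k$ and $l$ are taken along a fixed cofinal ultrafilter on its index set. Put $b_{kl} = a_k a_l^*$ and define a positive functional $\psi$ on $\cT$ by
$$\psi(T) = \lim_k \lim_l \bigl( \langle T[b_{kl}] , b_{kl} \rangle + \langle T[b_{kl}^*] , b_{kl}^* \rangle \bigr) \; .$$
We claim that
\begin{equation}\label{eq.uniform}
\vphi(T)^2 \leq 3 \, \psi(T^2)^{1/2} \quad\text{for all $\vphi \in \cC$ and all self-adjoint $T \in \cT_0$ with $\|T\| \leq 1$.}
\end{equation}
Fix $\vphi$ and $T$, and let $\xi$ be the cyclic vector in the GNS representation of $(\cM,\vphi)$. The vectors $\eta_k = a_k^* T a_k \xi$ have norm at most $1$. Since $\vphi$ is an $A$-hypertrace,
$$\langle \eta_k , \xi \rangle = \vphi(T) \quad\text{and}\quad \langle \eta_l , \eta_k \rangle = \vphi(a_k^* T a_k a_l^* T a_l) = \vphi(b_{kl}^* T b_{kl} T) \; .$$
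Denoting by $\eta$ the weak limit of the $\eta_k$, we get that
$$\vphi(T)^2 = |\langle \eta,\xi\rangle|^2 \leq \|\eta\|^2 = \lim_k \lim_l \, \langle T b_{kl} T \xi , b_{kl} \xi \rangle \; .$$
For each $k$, the net $(b_{kl})_l$ is $B$-mixing. So \eqref{eq.bound} gives \eqref{eq.uniform}.

Weak compactness now follows as in Akemann's criterion \cite{Ak67}. By Kaplansky's theorem, restriction embeds $\cM_*$ isometrically into $\cT^*$, which is the predual of the von Neumann algebra $\cT^{**}$. By the same theorem, \eqref{eq.uniform} extends to all self-adjoint contractions $T \in \cT^{**}$. Every $\Phi$ in the weak$^*$ closure of $\cC$ in $(\cT^{**})^*$ is therefore a positive functional with
$$\Phi(T)^2 \leq 3 \, \psi(T)^{1/2} \quad\text{for all $T \in \cT^{**}$ with $0 \leq T \leq 1$.}$$
Since $\psi$ is normal on $\cT^{**}$, so is $\Phi$. Thus this weak$^*$ compact closure lies in $\cT^*$, which means that $\cC$ is relatively weakly compact. Being convex and norm closed, $\cC$ is weakly compact.

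The unitaries $u + 1-p$, with $u \in \cN_{pMp}(A)$, form a group that acts isometrically on $\cM_*$ by conjugation. On $\cC$, this action is given by $\vphi \mapsto \vphi(u^* \cdot u)$. It preserves $\cC$, because $\tau(p u^* x u) = \tau(px)$ for $x \in M$ and $u^* A u = A$. If $\cC$ is nonempty, Theorem \ref{thm.RN} gives a fixed point $\vphi \in \cC$. Then $\vphi(uT) = \vphi(Tu)$ for all $u \in \cN_{pMp}(A)$ and $T \in \cM$. By linearity and normality, this holds for all $u \in \cN_{pMp}(A)\dpr$.
\end{proof}

\section{Relative amenability and the boundary algebra}

\begin{theorem}\label{thm.amen}
Let $\cM$ be the von Neumann algebra generated by a normal representation of $\cT$. Let $P \subset pMp$ be a von Neumann subalgebra such that $\cM$ has a normal $P$-hypertrace $\vphi$. If $P \not\prec_M M_1$ and $P \not\prec_M M_2$, then $P$ is amenable relative to $B$ inside $M$.
\end{theorem}

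\begin{proof}
Passing to the GNS representation, we may assume that $\cM \subset B(H)$ and that $\vphi$ is given by a cyclic vector $\xi \in H$.

\medskip\noindent
{\bf Step 1.} {\it For $i = 1,2$, the set $M_i e_\bi H$ is total in $H$.}

Let $q \in \cM$ be the projection onto its orthogonal complement. Then $q \leq e_i$ and $q$ commutes with $M_i$. The space $M_0$ is spanned by $M_i$ and the sets $w M_i$, where $w$ is a reduced word ending in $M_\bi^\circ$. For such a word, \eqref{eq.pp2} shows that $wqH \subset e_\bi H$ if $w$ begins in $M_\bi^\circ$, and that $wqH \subset M_i^\circ e_\bi H \subset e_i H$ otherwise. This has two consequences. First, $qwq = 0$, so that
\begin{equation}\label{eq.vertex}
q x q = E_{M_i}(x) \, q \quad\text{for all}\;\; x \in M \; .
\end{equation}
Second, the closed span of $MqH$ is invariant under $e_1$ and $e_2$. So the projection $z$ onto this subspace is central in $\cM$.

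Take an $M_i$-mixing net $(u_k)$ in $\cU(P)$ and fix $x \in M$. By \eqref{eq.vertex}, we have $q x u_k y q \to 0$ strongly for every $y \in M$. Since also $q x u_k (1-z) = 0$, we get that $q x u_k \to 0$ strongly. Hence
$$\vphi(x^* q x) = \vphi(u_k^* x^* q x u_k) \to 0 \; .$$
So $qx\xi = 0$ for all $x \in M$, meaning that $z\xi = 0$. Because $z$ is central and $\xi$ is cyclic, $z = 0$ and thus $q = 0$.

\medskip\noindent
{\bf Step 2.} {\it Construction of isometries $V_1,V_2 : H \to K = L^2(M) \ot_B H$.}

Recall that the inner product on $K$ is $\langle x \ot \eta , x' \ot \eta' \rangle = \langle E_B(x'^* x) \eta , \eta' \rangle$. The algebra $\langle M,e_B\rangle$ acts normally on $K$ through the first factor, and this action commutes with the action of $\cM'$ on the second factor. Put $K_i = L_i K$ and note that $M_i^\circ K_i^\perp \subset K_i$.

Call $(w,\eta)$ an \emph{$i$-pair of length $n \geq 1$} if $w$ is a reduced word of length $n$ and type $(i,j)$ for some $j$, and $\eta \in e_\bj H$. The $i$-pairs of length $0$ are the pairs $(1,\eta)$ with $\eta \in e_i H$. By Step 1, the set $M_i^\circ e_\bi H$ is total in $e_i H$. By induction, for each $n$, the vectors $w\eta$ given by the $i$-pairs of length $n$ are total in $e_i H$. Applying \eqref{eq.pp1} letter by letter, we find that
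$$\langle w\eta , w'\eta' \rangle = \langle E_B(w'^* w) \eta , \eta' \rangle$$
for any two $i$-pairs of the same length. For a $1$-pair and a $2$-pair of the same length, both sides are zero. So there are isometries
$$U_n : H \to K \; , \quad U_n(w\eta) = w \ot \eta \quad\text{for all pairs $(w,\eta)$ of length $n$.}$$
They have mutually orthogonal ranges and intertwine the actions of $\cM'$. Moreover, $U_0 H$ is orthogonal to $K_1$ and $K_2$, while $U_n e_i H \subset K_i$ for $n \geq 1$.

Put $W_{i,n} = U_n e_\bi + U_{n+1} e_i$. For fixed $i$, these are isometries with mutually orthogonal ranges. If $(w,\eta)$ is an $\bi$-pair of length $n$ and $x \in M_i$, then $W_{i,n}(xw\eta) = xw \ot \eta$, as one sees by treating $x \in B$ and $x \in M_i^\circ$ separately. So $W_{i,n}$ intertwines the actions of $M_i$. For $0 < r < 1$, we put $s = \sqrt{1-r^2}$ and
$$V_i = s \sum_{n=0}^\infty r^n \, W_{i,n} \; .$$
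Then $V_i$ is an isometry that intertwines the actions of $M_i$ and of $\cM'$. (For a group acting on its Bass--Serre tree, $V_i$ puts the weight $s r^n$ on the $n$-th edge of the ray from the vertex $i$ to a boundary point.) By construction,
\begin{equation}\label{eq.rec}
V_\bi \, e_i = s \, U_0 e_i + r \, V_i e_i \quad\text{and}\quad V_i e_i H \subset K_i \; .
\end{equation}
Since the subspaces $U_n e_1 H$ and $U_m e_2 H$ are orthogonal for all $n,m$, it follows from \eqref{eq.rec} that $V_1^* V_2 = r 1$.

\medskip\noindent
{\bf Step 3.} {\it Write $V = V_1$. For every $x \in M$, we have $V^* x V \xi \to x\xi$ as $r \to 1$.}

Put $D_i = V_\bi - r V_i$ and $G_i = V_i H + K_i$. We have $V_i^* D_i = 0$. By \eqref{eq.rec}, $D_i e_i H \subset U_0 H$ and $D_i e_\bi H \subset U_0 H + K_\bi$. So the range of $D_i$ is orthogonal to $G_i$, that is,
$$V_\bi^* \kappa = r \, V_i^* \kappa \quad\text{for all}\;\; \kappa \in G_i \; .$$
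Let $x \in M_i^\circ$. Then $x V_\bi = r V_i x + x D_i$, and $x$ maps both $D_i H$ and $K_\bi$ into $K_i$. Therefore
$$x \, G_\bi \subset G_i \quad\text{and}\quad V_\bi^* x \kappa = r \, x V_i^* \kappa \quad\text{for all}\;\; \kappa \in G_\bi \; .$$
By induction on the length $n$ of a reduced word $w$ of type $(i,j)$, we obtain
$$V_\bi^* \, w \, V_\bj = r^n \, w \, V_j^* V_\bj = r^{n+1} \, w \; .$$
We apply this with $i = j = 2$ and use that $V$ intertwines the actions of $M_1$. It follows that $V^* w V = r^{2m} w$ for every reduced word $w$ having $m$ letters in $M_2^\circ$, and that $V^* b V = b$ for $b \in B$.

Let $R_r$ be the contraction on $L^2(M)$ that multiplies these words by $r^{2m}$ and is the identity on $B$. Then $V^* x V \xi = R_r[x] \, \xi$ for all $x \in M_0$. Since $\xi$ is a bounded vector, Kaplansky's theorem gives the same equality for all $x \in M$. Step 3 follows because $R_r \to 1$ strongly as $r \to 1$.

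\medskip\noindent
{\bf End of the proof.} For $x \in M$, Step 3 implies that
\begin{equation}\label{eq.almost}
\|x V \xi - V x \xi\|^2 = \langle V^* x^* x V \xi , \xi \rangle - 2 \operatorname{Re} \langle V^* x V \xi , x \xi \rangle + \|x \xi\|^2 \to 0 \quad\text{as}\;\; r \to 1 \; .
\end{equation}
For $S \in \langle M,e_B\rangle$, the operator $V^* S V$ commutes with $\cM'$ and so belongs to $\cM$. Define the positive functionals $\Omega_r(S) = \vphi(V^* S V)$ and let $\Omega$ be a weak$^*$ limit point as $r \to 1$. By Step 3, $\Omega(x) = \tau(px)$ for all $x \in M$. For $u \in P$, we apply \eqref{eq.almost} to $u$ and $u^*$ and get that
$$\Omega_r(Su) \approx \vphi(V^* S V u) = \vphi(u V^* S V) \approx \Omega_r(uS) \quad\text{as}\;\; r \to 1 \; .$$
So $\Omega$ is a $P$-hypertrace on $\langle M,e_B\rangle$.
\end{proof}

\section{Proof of Theorem \ref{thm.A}}

\begin{proof}[Proof of Theorem \ref{thm.A}]
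By symmetry, we may assume that $A$ is amenable relative to $M_1$. We may also assume that $A \not\prec_M B$. Take an $A$-hypertrace $\Omega$ on $\langle M,e_{M_1}\rangle$ and consider the GNS representation of its restriction to $\cT$. The cyclic vector is bounded, so this representation is normal by Lemma \ref{lem.normal}. Let $\cM$ be the von Neumann algebra that it generates, and let $\vphi$ be the normal functional on $\cM$ given by the cyclic vector.

By normality, $\vphi(x) = \tau(px)$ for all $x \in M$. For $T \in \cT$, the equalities
$$\vphi(xT) = \Omega(xT) \quad\text{and}\quad \vphi(Tx) = \Omega(Tx)$$
hold for $x \in M_0$. They then hold for all $x \in M$, because all four expressions are $\|\cdot\|_2$-continuous in $x$ by the Cauchy--Schwarz inequality. So $\vphi(aT) = \vphi(Ta)$ for all $a \in A$ and $T \in \cT$, and by normality for all $T \in \cM$. Thus $\vphi$ is a normal $A$-hypertrace on $\cM$.

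By Theorem \ref{thm.key}, $\cM$ has a normal $P$-hypertrace. By Theorem \ref{thm.amen}, either $P \prec_M M_i$ for some $i \in \{1,2\}$, or $P$ is amenable relative to $B$ inside $M$.
\end{proof}

\begin{thebibliography}{HKS22}\setlength{\itemsep}{0pt}\small

\bibitem[Ad90]{Ad90} S. Adams, Trees and amenable equivalence relations. {\it Ergodic Theory Dynam. Systems} {\bf 10} (1990), 1--14.

\bibitem[Ad94]{Ad94} S. Adams, Indecomposability of equivalence relations generated by word hyperbolic groups. {\it Topology} {\bf 33} (1994), 785--798.

\bibitem[Ak67]{Ak67} C.A. Akemann, The dual space of an operator algebra. {\it Trans. Amer. Math. Soc.} {\bf 126} (1967), 286--302.

\bibitem[BC14]{BC14} R. Boutonnet and A. Carderi, Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups. {\it Geom. Funct. Anal.} {\bf 25} (2015), 1688--1705.

\bibitem[BH16]{BH16} R. Boutonnet and C. Houdayer, Amenable absorption in amalgamated free product von Neumann algebras. {\it Kyoto J. Math.} {\bf 58} (2018), 583--593.

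\bibitem[BO08]{BO08} N.P. Brown and N. Ozawa, {\it C$^*$-algebras and finite-dimensional approximations.} Graduate Studies in Mathematics {\bf 88}, American Mathematical Society, 2008.

\bibitem[Ha16]{Ha16} K. Hasegawa, Bass--Serre trees of amalgamated free product C$^*$-algebras. arXiv:1609.08837.

\bibitem[HKS22]{HKS22} W. Hebisch, M.G. Kuhn and T. Steger, Free group representations: duplicity on the boundary. {\it Trans. Amer. Math. Soc.} {\bf 375} (2022).

\bibitem[Io12]{Io12} A. Ioana, Cartan subalgebras of amalgamated free product II$_1$ factors. With an appendix by A. Ioana and S. Vaes. {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 48} (2015), 71--130.

\bibitem[IPP05]{IPP05} A. Ioana, J. Peterson and S. Popa, Amalgamated free products of weakly rigid factors and calculation of their symmetry groups. {\it Acta Math.} {\bf 200} (2008), 85--153.

\bibitem[MR16]{MR16} T. Mei and \'E. Ricard, Free Hilbert transforms. {\it Duke Math. J.} {\bf 166} (2017), 2153--2182.

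\bibitem[Oz10]{Oz10} N. Ozawa, A comment on free group factors. {\it Banach Center Publ.} {\bf 89} (2010), 241--245.

\bibitem[OP07]{OP07} N. Ozawa and S. Popa, On a class of II$_1$ factors with at most one Cartan subalgebra. {\it Ann. of Math.} {\bf 172} (2010), 713--749.

\bibitem[Po03]{Po03} S. Popa, Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I. {\it Invent. Math.} {\bf 165} (2006), 369--408.

\bibitem[PV11]{PV11} S. Popa and S. Vaes, Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of free groups. {\it Acta Math.} {\bf 212} (2014), 141--198.

\bibitem[PS86]{PS86} T. Pytlik and R. Szwarc, An analytic family of uniformly bounded representations of free groups. {\it Acta Math.} {\bf 157} (1986), 287--309.

\bibitem[RN67]{RN67} C. Ryll-Nardzewski, On fixed points of semigroups of endomorphisms of linear spaces. In {\it Proc. Fifth Berkeley Sympos. Math. Statist. and Probability}, Vol.~II, Part~1, Univ. California Press, 1967, 55--61.

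\bibitem[Va13]{Va13} S. Vaes, Normalizers inside amalgamated free product von Neumann algebras. {\it Publ. Res. Inst. Math. Sci.} {\bf 50} (2014), 695--721.

\end{thebibliography}

\end{document}
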